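\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\la}{\lambda}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Bifurcation points and doubling]{The Dimension of the Set of Bifurcation Points; A Short Proof by Doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By passing to two uncoupled copies of the equation, we give a short proof of Pejsachowicz's lower bound for the covering dimension of the bifurcation set of a family of nonlinear elliptic boundary value problems.
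\end{abstract}

\maketitle

\section{Introduction}

In \cite{Pe2} Pejsachowicz proved that a family of nonlinear elliptic boundary value problems has a large set of bifurcation points when a certain integer, computed from the principal symbol, is not divisible by an odd prime $p$. His proof works with the real index bundle. It rests on the bifurcation theorem of \cite{Pe1}, formulated through the generalized $J$-homomorphism, and on the invariance of Wu classes under stable fiber homotopy equivalence. A nonorientable index bundle is treated separately, by Stiefel--Whitney classes. For an orientable one, a multiplicative sequence converts the Wu class into Pontryagin classes, and on a sphere these are converted into the Chern character.

The proof in this paper needs none of these steps and quotes no result of \cite{Pe1} or \cite{Pe2}. Its inputs are textbook algebraic topology, classical elliptic theory and, as in \cite{Pe2}, the Atiyah--Singer theorem for families.

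The idea is to write the equation twice. Two uncoupled copies have the same bifurcation points as one, but their linearization is complex linear. Near the trivial branch the doubled problem therefore reduces to a map from a \emph{complex} vector bundle $E$ to a vector space. Away from the bifurcation set, this map exhibits the Thom class of $E$ as a pullback from a sphere, so the Steenrod power $P^1$ annihilates it. But on the Thom class of a complex bundle $P^1$ is multiplication by $(p-1)!\ch_{p-1}(E)$, which is the class that the index theorem computes.

Characteristic classes of the index bundle were applied to dimension estimates by Fitzpatrick and Pejsachowicz \cite{FP} and by Bartsch \cite{Ba}. The closest later work known to us is Waterstraat's \cite{Wa}. It adds to the conclusions of the abstract theorem of \cite{Pe2} and again relies on the $J$-homomorphism theorem of \cite{Pe1}. Skiba and Waterstraat \cite{SW} have recently treated the one-parameter theorem of Krasnosel'skii by vector bundles and local homology. We owe to \cite{Pe1} both the reduction to a finite-dimensional bundle and the comparison with a pseudo-differential operator, which goes back to Agranovich; short proofs are included. Applying Steenrod operations to a Thom class is the classical method of Thom and Wu \cite[\S19]{MS}, and our cup product argument is the usual one of Lusternik--Schnirelmann theory. Our contribution is the doubling and the direct route that it opens.

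Section 2 contains the statement. Section 3 proves an abstract version for maps with complex linearization, and Section 4 deduces the theorem from it. Section 5 removes the restriction to spheres. It also shows by an example that the noncontractibility assertion of \cite{Pe2} is false in one borderline case, the only case that our statement omits.

\section{The main theorem}

Let $\Lambda$ be a closed connected smooth manifold of dimension $d$, and let $\Omega\subset\R^n$ be a bounded open set with smooth boundary. For $\la\in\Lambda$ and $u\colon\bar\Omega\to\R^m$ consider the system
\begin{equation}\label{bvp}
\begin{cases}
\mathcal F(\la,x,u,\dots,D^ku)=0, & x\in\Omega,\\
\mathcal G^i(\la,x,u,\dots,D^{k_i}u)=0, & x\in\partial\Omega,\quad 1\le i\le r.
\end{cases}
\end{equation}
The maps $\mathcal F$ and $\mathcal G^i$ are smooth, take values in $\R^m$ and $\R$ respectively, and vanish at $(\la,x,0)$. Write $(\cL_\la,\cB_\la)$ for the linearization at $u=0$, with $\cL_\la=\sum_{|\alpha|\le k}a_\alpha(\la,x)D^\alpha$. The hypotheses are those of \cite{Pe2}.

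\begin{itemize}
\item[$H_1)$] Each $(\cL_\la,\cB_\la)$ is an elliptic boundary value problem: $\cL_\la$ is elliptic, it is properly elliptic on $\partial\Omega$, and the Shapiro--Lopatinskij condition holds.
\item[$H_2)$] For some $\nu\in\Lambda$, the operator $(\cL_\nu,\cB_\nu)$ is a bijection of $C^\infty(\bar\Omega;\C^m)$ onto $C^\infty(\bar\Omega;\C^m)\times C^\infty(\partial\Omega;\C^r)$.
\item[$H_3)$] The top order coefficients of each row of $\cB_\la$ do not depend on $\la$. Those of $\cL_\la$ do not depend on $\la$ outside a compact set $K\subset\Omega$.
\end{itemize}

Let $a(\la,x,\xi)$ be the principal symbol of $\cL_\la$. The quotient $a(\la,x,\xi)a(\nu,x,\xi)^{-1}$, extended by the identity for $x\notin K$, is a smooth map
\[
\sigma\colon\Lambda\times(\R^{2n}-K\times\{0\})\to GL(m;\C).
\]
It determines the closed forms
\[
\omega_j(\sigma)=\frac{(j-1)!}{(2\pi i)^j(2j-1)!}\,\tr(\sigma^{-1}d\sigma)^{2j-1}.
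\]
Let $S^{2n-1}$ be a round sphere enclosing $K\times\{0\}$. For a closed oriented submanifold $\Sigma\subset\Lambda$ of even dimension $q$, put
\[
\deg(\sigma;\Sigma)=\int_{\Sigma\times S^{2n-1}}\omega_{n+q/2}(\sigma).
\]
If $\Sigma$ is a sphere this is an integer, by Lemma \ref{lem:index} and Bott's integrality theorem.

We call $\la_*$ a \emph{bifurcation point} if $(\la_*,0)$ is a limit, in $\Lambda\times C^\infty(\bar\Omega;\R^m)$, of solutions $(\la,u)$ of \eqref{bvp} with $u\ne0$. The set of these points is denoted by $B$.

\begin{theorem}[Pejsachowicz]\label{th:main}
Assume $H_1$--$H_3$ and let $\Lambda$ be orientable. Let $p$ be an odd prime with $q=2(p-1)\le d$, and suppose that $p$ does not divide $\deg(\sigma;\Sigma)$ for some embedded $q$-sphere $\Sigma\subset\Lambda$. Then:
\begin{itemize}
\item[i)] the covering dimension of $B$ is at least $d-q$;
\item[ii)] if $d>q$, either $\Lambda-B$ is disconnected or the inclusion $B\subset\Lambda$ is not homotopic to a constant.
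\end{itemize}
\end{theorem}

In \cite{Pe2} assertion ii) is stated for $d=q$ as well. Proposition \ref{pr:example} shows that it is false in that case. The abstract theorem, as restated in \cite{Wa}, also assumes $d>q$.

\section{A characteristic class and bifurcation of Fredholm maps}

Throughout, $p$ is an odd prime and $q=2(p-1)$. Cohomology has coefficients in $\Z_p$ unless otherwise indicated.

For a complex vector bundle $E$ over $\Lambda$ with Chern roots $x_1,\dots,x_N$, let
\[
s(E)=x_1^{p-1}+\dots+x_N^{p-1}\in H^q(\Lambda;\Z).
\]
This class depends only on the stable class of $E$. By the definition of the Chern character, its rational image is $(p-1)!\ch_{p-1}(E)$. If $\theta\in H^{2N}(E,E-\Lambda)$ is the Thom class and $P^1$ is the first Steenrod power, then
\begin{equation}\label{wu}
P^1\theta=s(E)\,\theta .
\end{equation}
Indeed, for a line bundle $\theta$ has degree $2$ and $\theta^2=x_1\theta$, so $P^1\theta=\theta^p=x_1^{p-1}\theta$. The general case follows from the splitting principle, because Thom classes multiply under direct sums and $P^1$ is a derivation.

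Now let $X$ and $Y$ be complex Banach spaces, and let $h\colon\Lambda\times X\to Y$ be smooth in the real sense, with $h(\la,0)=0$. Assume that each $L_\la=Dh_\la(0)$ is a \emph{complex linear} Fredholm operator. We identify $\Lambda$ with $\Lambda\times\{0\}$. Let $B(h)$ be the closed set of those points of $\Lambda$ which are limits of zeros of $h$ not lying in $\Lambda$.

Since $\Lambda$ is compact, some finite-dimensional complex subspace $V\subset Y$ satisfies
\begin{equation}\label{transv}
\im L_\la+V=Y\qquad\text{for all }\la\in\Lambda .
\end{equation}
The spaces $E_\la=L_\la^{-1}(V)$ form a complex vector bundle $E$, and the \emph{index bundle} is $\Ind L=[E]-[\Lambda\times V]\in K(\Lambda)$. It is a homotopy invariant of $L$, so compact perturbations do not change it.

By \eqref{transv}, $h$ is transverse to $V$ along $\Lambda$. Hence a neighborhood $M$ of $\Lambda$ in $h^{-1}(V)$ is a finite-dimensional manifold, and
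\begin{equation}\label{tangent}
TM|_\Lambda=T\Lambda\oplus E .
\end{equation}
Every zero of $h$ close to $\Lambda$ lies in $M$.

\begin{theorem}\label{th:abstract}
Let $\Lambda$ be orientable and let $L_\nu$ be invertible for some $\nu$. If $s(\Ind L)$ is nonzero in $H^q(\Lambda;\Z_p)$, then $B(h)$ has properties {\rm i)} and {\rm ii)} of Theorem \ref{th:main}.
\end{theorem}

\begin{proof}
Put $U=\Lambda-B(h)$. By the implicit function theorem $\nu\in U$. A set of dimension at most $d-2$ cannot disconnect $\Lambda$ \cite[Chapter IV]{HW}, so both assertions hold if $U$ is disconnected. Assume that $U$ is connected.

We claim that $s(E)$ vanishes in $H^q(U)$. Using \eqref{tangent}, identify $E$ with a tubular neighborhood of $\Lambda$ in $M$. Then $h$ restricts to a map $g\colon E\to V$. Remove from $E|_U$ the closure of the set of zeros of $g$ outside the zero section. By the definition of $U$, what remains is an open neighborhood $W$ of $U$, and $g$ is a map of pairs
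\[
g\colon(W,W-U)\to(V,V-0).
\]
The rank $N$ of $E$ equals $\dim V$, because $L_\nu\colon E_\nu\to V$ is an isomorphism. Let $\iota$ generate $H^{2N}(V,V-0)$. By excision and the Thom isomorphism, $H^*(W,W-U)$ is a free $H^*(U)$-module on the Thom class $\theta$. Thus $g^*\iota=c\,\theta$ with $c\in H^0(U)=\Z_p$. On the fiber $E_\nu$ the map $g$ has the invertible derivative $L_\nu$ at $0$, so $c\ne0$. Since $H^{2N+q}(V,V-0)=0$, formula \eqref{wu} gives
\[
0=g^*P^1\iota=c\,P^1\theta=c\,s(E)|_U\,\theta ,
\]
which proves the claim.

By Poincar\'e duality there is $\eta\in H^{d-q}(\Lambda)$ with $s(E)\cup\eta\ne0$. This class cannot vanish on an open neighborhood $U'$ of $B(h)$, for then $s(E)\cup\eta$ would come from $H^d(\Lambda,U\cup U')=0$. So $\eta$ has nonzero restriction to the \v Cech group
\[
\check H^{d-q}(B(h))=\varinjlim H^{d-q}(U').
\]
\v Cech cohomology vanishes above the covering dimension, which gives i). A map homotopic to a constant induces zero in positive degrees, which gives ii).
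\end{proof}

\section{Proof of the main theorem}

Let $\kappa=\max(k,k_1,\dots,k_r)$ and fix an integer $t_0$ with $k+t_0>\kappa+2+n/2$. For integers $t\ge t_0$ consider the complex Sobolev spaces
\[
X_t=H^{k+t}(\Omega;\C^m),\qquad
Y_t=H^t(\Omega;\C^m)\times\prod_{i=1}^rH^{k+t-k_i-1/2}(\partial\Omega;\C).
\]
For real $u$, let $f(\la,u)$ be the collection of left hand sides of \eqref{bvp}. The \emph{doubled problem} is the map
\[
h\colon\Lambda\times X_t\to Y_t,\qquad h(\la,u+iv)=f(\la,u)+if(\la,v)\qquad(u,v\text{ real}).
\]
It is smooth, because smooth functions act smoothly by composition on Sobolev spaces of order greater than $n/2$. Its linearization $L_\la$ is the operator $(\cL_\la,\cB_\la)$ acting on complex functions, so it is complex linear.

We use two classical facts of elliptic theory (\cite{ADN}, \cite[Chapter 6]{Mo}).
\begin{itemize}
\item[(a)] Under $H_1$, each $L_\la\colon X_t\to Y_t$ is Fredholm. If $u\in X_{t_0}$ and $L_\la u\in Y_t$, then $u\in X_t$.
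\item[(b)] A solution $u\in C^{\kappa+2}(\bar\Omega)$ of \eqref{bvp} is smooth on $\bar\Omega$ if the linearization at $u$ is an elliptic boundary value problem.
\end{itemize}
By (a), $H_2$ and the density of smooth data, $L_\nu$ is invertible. We take $t=t_0$ unless another value is indicated. To apply Theorem \ref{th:abstract} it remains to identify $B(h)$ and to compute $\ch\Ind L$.

\begin{lemma}\label{lem:reg}
$B(h)=B$.
\end{lemma}

\begin{proof}
Clearly $B\subset B(h)$. Conversely, let $(\la_j,u_j)\to(\la_*,0)$ in $\Lambda\times X_{t_0}$ be zeros of $h$ with $u_j\neq0$. The real and imaginary parts of $u_j$ both solve \eqref{bvp} and one of them is nonzero, so we may take $u_j$ real. Ellipticity of a boundary value problem is an open condition on its leading coefficients. Hence $u_j$ is smooth for large $j$, by (b).

By density we can choose $V$ in \eqref{transv} to consist of smooth data. By (a), condition \eqref{transv} then holds for every $t$, with the same bundle $E$. Let $M_t$ be the corresponding manifolds. By \eqref{tangent}, the inclusion $M_t\to M_{t_0}$, defined near $\Lambda$, is a local diffeomorphism at $\la_*$. Our sequence converges to $\la_*$ in $M_{t_0}$, hence in every $M_t$. Thus $u_j\to0$ in $C^\infty$, and $\la_*\in B$.
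\end{proof}

We need the index theorem in the following form. Let $T$ be a flat $n$-torus, and let $S_\la$, $\la\in\Lambda$, be a smooth family of elliptic $m\times m$ classical pseudo-differential operators of order zero on $T$, with principal symbol $\tau$. Then, for every closed oriented $q$-dimensional submanifold $\Sigma\subset\Lambda$,
\begin{equation}\label{AS}
\langle\ch\Ind S,[\Sigma]\rangle=\pm\int_{\Sigma\times T\times S^{n-1}}\omega_{n+q/2}(\tau).
\end{equation}
This is \cite[Theorem 5.1]{AS}, where the Todd class is $1$ and the Chern character of the symbol is written as a differential form; see also \cite{Fe}.

\begin{lemma}\label{lem:index}
For every such $\Sigma$ we have $\langle\ch\Ind L,[\Sigma]\rangle=\pm\deg(\sigma;\Sigma)$.
\end{lemma}

\begin{proof}
Take a cube $C$ containing $\bar\Omega$ in its interior, and identify opposite faces to obtain a torus $T\supset\bar\Omega$. Let $Q$ be a pseudo-differential parametrix of $\cL_\nu$ in $\Omega$, and let $\varphi\in C_c^\infty(\Omega)$ equal $1$ near $K$. Put
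\[
A_\la=\sum_{|\alpha|=k}\bigl(a_\alpha(\la,x)-a_\alpha(\nu,x)\bigr)D^\alpha,\qquad
S_\la=1+A_\la\,\varphi Q\varphi .
\]
The coefficients of $A_\la$ are supported in $K$. Hence $S_\la$ is elliptic of order zero, with principal symbol $\sigma$.

The family $S$ acts both on $H^t(T)$ and on $H^t(\Omega)$. In each case $S_\la-1$ takes values in the closed subspace $H_K$ of functions supported in $K$, which is common to the two spaces. So $S_\la$ is block triangular, with diagonal blocks $S_\la|_{H_K}$ and the identity. Both families are therefore Fredholm, with the same index bundle.

Next,
\[
S_\la\cL_\nu-\cL_\la=A_\la(\varphi Q\varphi\cL_\nu-1)+(\cL_\nu+A_\la-\cL_\la),
\]
and both terms on the right have order at most $k-1$. By $H_3$, the $i$-th row of $\cB_\nu-\cB_\la$ has order at most $k_i-1$. By Rellich's theorem $(S_\la\oplus1)L_\nu-L_\la$ is compact. Since $L_\nu$ is invertible, $\Ind L=\Ind S$.

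Finally apply \eqref{AS} with $\tau=\sigma$. The integrand vanishes for $x\notin K$, so we may replace $T\times S^{n-1}$ by the boundary of $C\times\{|\xi|\le1\}$. This boundary is homologous to $S^{2n-1}$ in $\R^{2n}-K\times\{0\}$. By Stokes' theorem the integral is $\pm\deg(\sigma;\Sigma)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{lem:index},
\begin{equation}\label{final}
\langle s(\Ind L),[\Sigma]\rangle=\pm(p-1)!\,\deg(\sigma;\Sigma).
\end{equation}
The right hand side is not divisible by $p$, so $s(\Ind L)\neq0$ in $H^q(\Lambda;\Z_p)$. Theorem \ref{th:abstract} and Lemma \ref{lem:reg} now give i) and ii).
\end{proof}

\section{Further results}

Nothing in this section is needed for the proof above. We first note that the argument applies to submanifolds other than spheres.

\begin{theorem}
Assume $H_1$--$H_3$, let $\Lambda$ be orientable, and let $\Sigma\subset\Lambda$ be any closed oriented submanifold of dimension $q=2(p-1)$. Then $(p-1)!\deg(\sigma;\Sigma)$ is an integer. If $p$ does not divide it, the conclusions of Theorem \ref{th:main} hold.
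\end{theorem}

\begin{proof}
Formula \eqref{final} holds for $\Sigma$, and its left hand side is an integer. Conclude as before.
\end{proof}

When $d=q$, the class $\eta$ of Section 3 has degree zero and does not obstruct a contraction of $B$. The same is true of the class used in \cite{Pe2}. The following example shows that assertion ii) itself then fails.

\begin{proposition}\label{pr:example}
For every odd prime $p$ there is a linear problem over $\Lambda=\Sigma=S^q$ which satisfies $H_1$--$H_3$ and has $\deg(\sigma;\Sigma)=\pm4$, while $\Lambda-B$ is connected and $B$ is contractible in $\Lambda$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the unit disk in $\C$, let $K=\{|z|\le1/2\}$, and fix $\nu\in S^q$. The Bott bundle on $S^{q+2}$ satisfies $\langle\ch,[S^{q+2}]\rangle=1$. Pull it back by a smooth map $S^q\times(\C\cup\infty)\to S^{q+2}$ of degree one which is constant where $\la=\nu$ or $z\notin K$. For large $N$, the result is stably the image of a smooth family of projections $\Pi(\la,z)$ of $\C^N\oplus\C^N$, equal to the first projection $\Pi_0$ where $\la=\nu$ or $z\notin K$. For $u=(u',u'')$ put
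\[
\cL_\la u=\Pi\,\partial_{\bar z}u+(1-\Pi)\,\partial_zu,\qquad \cB u=(zu'-u'')|_{\partial\Omega}.
\]
We regard this as a real system. Its complexification is the sum of the complex system and its conjugate, so the hypotheses can be checked on the complex system.

The symbol is a constant multiple of the invertible matrix $\zeta\Pi+\bar\zeta(1-\Pi)$, where $\zeta=\xi_1+i\xi_2\neq0$. At the boundary, the initial values of the decaying solutions of the model equation fill $\C^N\oplus0$ or $0\oplus\C^N$, according to the sign of the tangential covector. On either space $\cB$ is an isomorphism, so $H_1$ holds. The operator $\cL_\nu$ is onto, and its kernel consists of the pairs with $u'$ holomorphic and $u''$ antiholomorphic. For these pairs $zu'$ supplies the positive Fourier modes on $\partial\Omega$ and $u''$ supplies the others, so $H_2$ holds. Condition $H_3$ is clear.

The map $\sigma$ is conjugate by a constant matrix to $\tau\oplus\bar\tau$, where
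\[
\tau=(w\Pi+1-\Pi)(w\Pi_0+1-\Pi_0)^{-1},\qquad w=\zeta/\bar\zeta .
\]
As in Lemma \ref{lem:index}, the degree is, up to sign, the integral of $\omega_{p+1}(\sigma)$ over $S^q\times T\times S^1$. The class of $\omega_{p+1}$ is additive under products. The second factor of $\tau$ depends only on $\xi$ and contributes nothing. The first is Bott's clutching function, with class $\pm\ch_p(\im\Pi)\cup[dw/2\pi iw]$. Since $w$ winds twice, $\tau$ contributes $\pm2$. As $p+1$ is even, $\omega_{p+1}(\bar\tau)$ is the complex conjugate of $\omega_{p+1}(\tau)$. Hence $\deg(\sigma;S^q)=\pm4$.

We now add a term of order zero, which does not change $\sigma$. Let $\mathcal R$ be the Banach space of complex matrix functions $R=\sum c_{jl}z^j\bar z^l$ with $\sum2^{j+l}|c_{jl}|<\infty$, and let $X=\{u\in H^1(\Omega;\C^{2N}):\cB u=0\}$. Consider
\[
\Phi\colon\mathcal R\times S^q\times(X-0)\to L^2(\Omega;\C^{2N}),\qquad\Phi(R,\la,u)=(\cL_\la+R)u .
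\]
Each $\cL_\la+R\colon X\to L^2$ is Fredholm of index zero. At a zero of $\Phi$ we have $u_x+Ju_y+2Ru=0$, where $J=i(2\Pi-1)$ satisfies $J^2=-1$. By the Carleman similarity principle \cite[\S2]{FHS}, a nonzero solution of such a system has only isolated zeros in $\Omega$. Hence $\{R'u:R'\in\mathcal R\}$ is dense in $L^2$. The image of $D\Phi$ contains this set and a closed subspace of finite codimension, so $0$ is a regular value of $\Phi$.

By the Sard--Smale theorem \cite{Sm}, there are arbitrarily small $R$ for which the zero set $Z$ of $\Phi(R,\cdot,\cdot)$ is a manifold of dimension $q$. Fix one so small that $H_2$ persists. The bifurcation set $B$ of the linear problem $(\cL_\la+R,\cB)$ is the image of the projection $\pi\colon Z\to S^q$. Since $\pi$ is invariant under multiplication of $u$ by nonzero complex numbers, its rank is everywhere at most $q-2$. Any two points of $S^q-B$ are joined by a path transverse to $\pi$, and such a path must miss $B$. So $S^q-B$ is connected. Finally, $B$ lies in the contractible set $S^q-\{\nu\}$.
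\end{proof}

\end{document}
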